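\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Ptwo}{\lambda\mathrm{P}2}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\Pw}{\mathcal{P}\omega}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\sem}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{A Derivation of Induction from Impredicativity,\\ Pairs and Identity}}
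\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Impredicative encodings give a data type its iterator but not its induction principle. The known repairs either add extrinsic typing constructs or rely on function extensionality, which has recently been singled out as the crucial ingredient. We show that no extensionality principle is needed. In second-order dependent type theory with $\Sigma$-types and intensional identity types, and without any axioms, we define a type of natural numbers that satisfies induction for all type families. Its computation rules hold up to identity. The same goes for every finitary inductive type whose parameters are sets.

The construction can be read in terms of V\'ak\'ar's analysis of dependent types with effects, in which dependent elimination is a rule for sequencing a computation into a type that depends on its thunk. We derive a weak form of this rule for Church numerals and pass to the computations on which the weak and strong forms agree. A path-algebra argument shows that this step needs no uniqueness of identity proofs.

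The result is sharp. Without $\Sigma$-types, no encoding satisfies induction, even in the calculus of constructions with function extensionality and unique identity proofs. The same is true without identity types. This settles, for the natural numbers, Geuvers' question of which extensions are needed to make induction derivable.
\end{abstract}

\tableofcontents

\section{Introduction}
Polymorphic type theories can define their own data types \cite{BB}, and with dependent types they can state the corresponding induction principles. They cannot prove them. Streicher showed this for the Church numerals in the calculus of constructions $\CC$ \cite{Streicher92}. Geuvers showed that in second-order dependent type theory $\Ptwo$ no other encoding does better \cite{Geuvers01}. This defect was one of the reasons for making inductive types primitive in proof assistants \cite{CP}.

Two kinds of repair are known. Stump derives induction in an extrinsically typed calculus with dependent intersections, implicit products and an equality of untyped terms \cite{Stump,FBS}. Awodey, Frey and Speight stay within intrinsic type theory and add $\Sigma$-types, identity types and function extensionality \cite{AFS}. They cut the Church numerals down to those satisfying a naturality condition and obtain induction for families of sets. Bronsveld, Geuvers and van der Weide extend this method to further inductive and coinductive types, assuming uniqueness of identity proofs (UIP) as well \cite{BGW}. Shulman reaches arbitrary families by splitting an idempotent, which uses function extensionality and a limit indexed by natural numbers that are already available \cite{ShulmanBlog,ShulmanIdem}.

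Geuvers has recently asked which of these ingredients are really needed \cite{Geuvers26}. He gives a model of $\Ptwo$ with $\Sigma$-types, identity types and UIP that refutes induction for the natural numbers, and concludes that function extensionality is crucial.

\medskip
A second line of work explains why dependent elimination fails in the presence of effects. In V\'ak\'ar's dependently typed version of call-by-push-value \cite{Vakar,Levy}, types depend only on values, among which are thunks of computations. The call-by-name translation then validates all rules for $\Pi$-types, but only the non-dependent eliminators for positive types. V\'ak\'ar traces the difference to one rule, the \emph{dependent Kleisli extension}, which sequences a computation into a type that mentions the thunk of that computation. Whether a model supports the rule depends on its effects.

\medskip
We apply this diagnosis to the negative side of Geuvers' question, and our positive construction can be read in the same terms. One can treat a Church numeral as the thunk of a computation that produces a number, so that induction becomes dependent sequencing. What can be derived is sequencing into a type that mentions the \emph{rebuilt} thunk $\rho\,w$, obtained by running $w$ and returning its result. We therefore take as natural numbers the pairs of a thunk $w$ and a proof of $\rho\,w=w$. These proofs are new data on which a type family may depend, so the repair seems to need repairing in turn. It does not, because $\rho$ provably sends any two parallel identity proofs to equal ones.

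The outcome is that \emph{induction is derivable in $\Ptwo$ with $\Sigma$-types and identity types alone} (theorems \ref{thm:ind} and \ref{thm:comp}). We use no function extensionality, no UIP, no $\eta$-conversion and no universes. The construction extends to finitary inductive types over sets (theorem \ref{thm:data}). In the other direction, we use a call-by-name model of erratic choice to show that $\Sigma$-types cannot be omitted, whichever of the two axioms we assume. Together with a simpler model for the omission of identity types, this determines exactly which combinations of the four extensions suffice (theorem \ref{thm:boundary}).

\section{Second-Order Dependent Type Theory, A Recap}
We fix the calculi in section \ref{sec:syntax}, recall two lemmas about identity proofs in section \ref{sec:paths}, and say what counts as an encoding in section \ref{sec:enc}. Nothing in this section is new.

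\subsection{Syntax}\label{sec:syntax}
The calculus $\Ptwo$ is the pure type system with axiom $*:\square$ and rules $(*,*)$, $(\square,*)$ and $(*,\square)$. Adding $(\square,\square)$ gives $\CC$ \cite{Barendregt}. Thus we can form type families $P:A\to *$, and quantifying over types or families yields a type again. Terms are divided into \emph{kinds}, \emph{constructors} (including types) and \emph{objects}. We write $\equiv$ for conversion, which is generated by $\beta$-reduction and the computation rules of figure \ref{fig:rules}.

\begin{figure}[!ht]
\fbox{\parbox{0.97\linewidth}{
\textbf{$\Sigma$-types.} For $A:*$ and $x:A\vdash B:*$ there is a type $\Sigma_{x:A}B:*$. It contains $(a,b)$ for $a:A$ and $b:B[a/x]$. Its eliminator is
\[
\frac{P:(\Sigma_{x:A}B)\to *\qquad d:\Pi_{x:A}\Pi_{y:B}\,P\,(x,y)\qquad t:\Sigma_{x:A}B}{\mathsf{split}(P,d,t):P\,t}
\qquad \mathsf{split}(P,d,(a,b))\equiv d\,a\,b .
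\]
\textbf{Identity types.} For $A:*$ and $a,b:A$ there is a type $a=b:*$, with $\refl:a=a$. Its eliminator is
\[
\frac{P:\Pi_{y:A}\,(a=y)\to *\qquad d:P\,a\,\refl\qquad p:a=b}{\mathsf{J}(P,d,p):P\,b\,p}
\qquad \mathsf{J}(P,d,\refl)\equiv d .
\]
}}
\caption{\label{fig:rules} The two type formers that we add. Type annotations are suppressed.}
\end{figure}

From $\mathsf{split}$ we get projections with $\fst(a,b)\equiv a$ and $\snd(a,b)\equiv b$. We write $A\times B$ for a non-dependent $\Sigma$-type. Systems with projections and judgemental surjective pairing can define $\mathsf{split}$, so our positive results apply to them too. By \emph{projective $\Sigma$-types} we mean the weaker system with pairs, projections and their two computation rules only.

Two axioms will appear in the negative results. UIP says that any two proofs of $a=b$ are equal. Function extensionality says that pointwise equal elements of a product, taken over a type or over a kind, are equal. Until the end of section \ref{sec:data} we work in $\Ptwo$ with figure \ref{fig:rules} and \emph{neither axiom}.

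\subsection{A Few Words about Paths}\label{sec:paths}
We call identity proofs \emph{paths} and uses of $\mathsf J$ \emph{path induction}. We use concatenation $p\cdot q$, inverses $p^{-1}$, the action $\ap_f\,p:f\,a=f\,b$ and transport $\tr(p,-):P\,a\to P\,b$. The groupoid laws and the laws $\ap_{g\circ f}\,p=\ap_g(\ap_f\,p)$ and $\ap_{\mathsf{id}}\,p=p$ follow from $\mathsf J$ alone \cite[chapter 2]{HoTT}.

A type is a \emph{set} if any two parallel paths in it are equal. A map $h$ is \emph{weakly constant} if $\Pi_{x,y}\,h\,x=h\,y$. A type $T$ is \emph{collapsible} if it has a weakly constant endomap:
\[
\Coll(T):=\Sigma_{h:T\to T}\,\Pi_{x,y:T}\,h\,x=h\,y .
\]
Say that $f:A\to C$ \emph{forgets paths} if $\ap_f:(w=w')\to(f\,w=f\,w')$ is weakly constant for all $w,w':A$. If $f$ forgets paths, so does every composite $g\circ f$. The first lemma is Hedberg's argument \cite{Hedberg}, stated for a map.

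\begin{lemma}[Hedberg]\label{lem:hedberg}
Let $f:A\to C$ and suppose that $\Pi_{w,w':A}\,\Coll(f\,w=f\,w')$. Then $f$ forgets paths. In particular, a type all of whose identity types are collapsible is a set.
\end{lemma}
\begin{proof}
Let $h_{w,w'}$ be the given weakly constant endomaps. Path induction on $q:w=w'$ gives
\[
\ap_f\,q=(h_{w,w}\,\refl)^{-1}\cdot h_{w,w'}(\ap_f\,q).
\]
By weak constancy, the right-hand sides for any two paths $q$ and $q'$ are equal. For the last claim, take $f$ to be the identity.
\end{proof}

The second lemma is a variant of the fixed point lemma of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}. There the endomap itself is weakly constant; here only its action on paths is.

\begin{lemma}[Fixed Points]\label{lem:fix}
Let $\rho:A\to A$ forget paths, and put $\Fix(\rho):=\Sigma_{w:A}\,\rho\,w=w$. Then for all $x,x':\Fix(\rho)$ there is a map
\[
\mathsf{glue}:(\fst x=\fst x')\to(x=x').
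\]
Moreover, $\Fix(\rho)$ is a set.
\end{lemma}
\begin{proof}
By $\mathsf{split}$ we may assume that $x\equiv(w,p)$ and $x'\equiv(w',p')$. First, any $q:w=w'$ satisfying $p\cdot q=\ap_\rho\,q\cdot p'$ gives a path $(w,p)=(w',p')$. This follows by path induction on $q$, generalizing over $p'$, since for $q\equiv\refl$ the hypothesis yields $p=p'$.

Now let $q_0:w=w'$ be arbitrary and put $q:=p^{-1}\cdot\ap_\rho\,q_0\cdot p'$. This is again a path from $w$ to $w'$, so $\ap_\rho\,q_0=\ap_\rho\,q$. Hence
\[
p\cdot q=\ap_\rho\,q_0\cdot p'=\ap_\rho\,q\cdot p',
\]
and the first step applies. This defines $\mathsf{glue}$.

Finally, consider the endomap of $x=x'$ given by
\[
e\ \mapsto\ \mathsf{glue}\big((\snd x)^{-1}\cdot\ap_\rho(\ap_{\mathsf{fst}}\,e)\cdot\snd x'\big).
\]
It is weakly constant because $\ap_\rho$ is. So $\Fix(\rho)$ is a set by lemma \ref{lem:hedberg}.
\end{proof}

\subsection{Encodings}\label{sec:enc}
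\begin{definition}[Encoding]
An \emph{encoding of the natural numbers} consists of closed terms
\[
N:*,\qquad z:N,\qquad s:N\to N,\qquad \iter:\Pi_{X:*}\,X\to(X\to X)\to N\to X
\]
such that $\iter\,X\,a\,f\,z\equiv a$ and $\iter\,X\,a\,f\,(s\,x)\equiv f\,(\iter\,X\,a\,f\,x)$ for variables $X,a,f,x$. It is \emph{inductive} if there is a closed term of type
\[
\Pi_{P:N\to *}\ P\,z\to(\Pi_{x:N}\,P\,x\to P\,(s\,x))\to\Pi_{x:N}\,P\,x .
\]
\end{definition}
The iterator excludes degenerate solutions such as a one-element type. We cannot ask for a proof that $z$ differs from $s\,x$, because all our calculi have a model in which every type has at most one element \cite{Smith}.

\section{Numerals without Dependent Sequencing}
We start from a familiar encoding that is not inductive. In section \ref{sec:weak} we see how close it comes. In section \ref{sec:collapse} we prove the property that will let us close the gap.

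\subsection{Running and Rebuilding}\label{sec:weak}
Figure \ref{fig:A} defines the Church numerals $C$ and the type $A$ of numerals equipped with evidence that they are inductive.

\begin{figure}[!ht]
\fbox{\parbox{0.97\linewidth}{
\begin{align*}
C&:=\Pi_{X:*}\,X\to(X\to X)\to X
& \Ind\,c&:=\Pi_{Q:C\to *}\,Q\,0\to(\Pi_{y:C}\,Q\,y\to Q\,(S\,y))\to Q\,c\\
0&:=\lambda X\,a\,f.\,a
& i_0&:=\lambda Q\,a\,g.\,a\\
S\,c&:=\lambda X\,a\,f.\,f\,(c\,X\,a\,f)
& i_S\,c\,i&:=\lambda Q\,a\,g.\,g\,c\,(i\,Q\,a\,g)\\[6pt]
A&:=\Sigma_{c:C}\,\Ind\,c
& u&:=\lambda w.\,\fst w\ :\ A\to C\\
0_A&:=(0,i_0)
& r&:=\lambda c.\,c\,A\,0_A\,S_A\ :\ C\to A\\
S_A\,w&:=(S\,(\fst w),\,i_S\,(\fst w)\,(\snd w))
& \rho&:=r\circ u\ :\ A\to A
\end{align*}
}}
\caption{\label{fig:A} Church numerals, their relativization, and the rebuilding map $\rho$.}
\end{figure}

Unfolding the definitions gives
\begin{equation}\label{eq:rho}
r\,0\equiv 0_A,\qquad r\,(S\,y)\equiv S_A\,(r\,y),\qquad \rho\,0_A\equiv 0_A,\qquad \rho\,(S_A\,w)\equiv S_A\,(\rho\,w).
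\end{equation}
The evidence $\snd w$ provides induction for families that depend on $\fst w$. For families that depend on all of $w$, we get the following.

\begin{theorem}[Sequencing up to Rebuilding]\label{thm:weak}
For $B:A\to *$, there is a term of type
\[
B\,0_A\to(\Pi_{w:A}\,B\,w\to B\,(S_A\,w))\to\Pi_{w:A}\,B\,(\rho\,w).
\]
\end{theorem}
\begin{proof}
Given $b$, $g$ and $w$, take $\snd w\ (\lambda y.\,B\,(r\,y))\ b\ (\lambda y.\,g\,(r\,y))$. This is well typed by (\ref{eq:rho}).
\end{proof}

\begin{remark}[Dependent Kleisli Extensions]
The rule of \cite{Vakar} takes a computation $M$ and, for each value $x$, a term of type $B[\mathsf{thunk}\,(\mathsf{return}\,x)/z]$. It produces a term of type $B[\mathsf{thunk}\,M/z]$. For us, $w$ plays the part of $\mathsf{thunk}\,M$, and $0_A$ and $S_A$ generate the thunks that merely return a value. Theorem \ref{thm:weak} is then the same rule with $\rho\,w$ in place of $w$. The two versions agree when $\rho\,w=w$, which is the analogue of F\"uhrmann's thunkability \cite{Fuhrmann}. P\'edrot and Tabareau use such maps $\rho$ to restrict dependent elimination, and they relate its validity to thunkability \cite{PT17,PT20}. No proof below depends on this reading.
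\end{remark}

\subsection{Paths between Numerals}\label{sec:collapse}
We now show that $\rho$ forgets paths. One would normally get the hypothesis of lemma \ref{lem:hedberg} from decidable equality, but that needs $0\neq S\,y$. We use instead the statement
\[
\Irr:=\Pi_{X:*}\,\Pi_{a,b:X}\,a=b
\]
as a substitute for falsity. If $T\to\Irr$, then the identity on $T$ is weakly constant, so $T$ is collapsible.

We shall do induction on a proof of $\Ind\,c$ in a slightly stronger form, in which the step from $Q\,y$ to $Q\,(S\,y)$ may also assume $\Ind\,y$. This form follows by instantiating the proof at $\lambda y.\,\Ind\,y\times Q\,y$ and using $i_0$ and $i_S$.

\begin{lemma}[Constructors]\label{lem:peano}
Let $y,y':C$.
\begin{enumerate}
\item Each of $0=S\,y$ and $S\,y=0$ implies $\Irr$.
\item Given $\Ind\,y$ and $\Ind\,y'$, there is a map $\mathsf{inj}:(S\,y=S\,y')\to(y=y')$.
\end{enumerate}
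\end{lemma}
\begin{proof}
For the first claim, let $a,b:X$. The map $\lambda c.\,c\,X\,a\,(\lambda x.\,b)$ sends $0$ to $a$ and $S\,y$ to $b$, up to conversion. Apply it to the given path, or to its inverse.

For the second, we use Kleene's predecessor. Put
\[
K\,c:=c\ (C\times C)\ (0,0)\ (\lambda t.\,(S\,(\fst t),\fst t)),\qquad
\delta\,c:=\fst(K\,c),\qquad \mathsf{pred}\,c:=\snd(K\,c).
\]
Then $\delta\,0\equiv 0$, $\delta\,(S\,y)\equiv S\,(\delta\,y)$ and $\mathsf{pred}\,(S\,y)\equiv\delta\,y$. Induction gives paths $d:\delta\,y=y$ and $d':\delta\,y'=y'$. Take $\mathsf{inj}\,e:=d^{-1}\cdot\ap_{\mathsf{pred}}\,e\cdot d'$.
\end{proof}

\begin{theorem}[Rebuilding Forgets Paths]\label{thm:forget}
There is a term of type
\[
\Pi_{y:C}\,\Ind\,y\to\Pi_{y':C}\,\Ind\,y'\to\Coll(y=y').
\]
Consequently, $u$ and $\rho$ forget paths.
\end{theorem}
\begin{proof}
We do induction on the proof of $\Ind\,y$, with the family $\lambda y.\,\Pi_{y':C}\,\Ind\,y'\to\Coll(y=y')$. In each of the two cases we do a second induction, on the proof of $\Ind\,y'$. This leaves four goals.

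The type $0=0$ is collapsible by the constant map with value $\refl$. The types $0=S\,y'$ and $S\,y=0$ are collapsible because they imply $\Irr$. For $S\,y=S\,y'$ we have $\Ind\,y$ and $\Ind\,y'$ at our disposal, so the outer induction hypothesis gives a weakly constant endomap $h$ of $y=y'$. Then
\[
e\ \mapsto\ \ap_S\,(h\,(\mathsf{inj}\,e))
\]
is a weakly constant endomap of $S\,y=S\,y'$.

For $w,w':A$, applying the term just constructed to $\snd w$ and $\snd w'$ gives $\Coll(u\,w=u\,w')$. By lemma \ref{lem:hedberg}, $u$ forgets paths. Hence so does $\rho\equiv r\circ u$.
\end{proof}

The theorem does not say that $C$ or $A$ is a set. It says only that whatever paths $A$ may have become indistinguishable after rebuilding.

\section{Numerals with Dependent Sequencing}
We now restrict to the thunks that are equal to their rebuilt versions. We derive induction in section \ref{sec:ind} and the computation rules in section \ref{sec:comp}.

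\subsection{Induction}\label{sec:ind}
\begin{definition}[The Natural Numbers]\label{def:N}
With the notation of figure \ref{fig:A}, put
\begin{align*}
N&:=\Sigma_{w:A}\,\rho\,w=w, & 0_N&:=(0_A,\refl),\\
\iter\,X\,a\,f\,x&:=u\,(\fst x)\,X\,a\,f, & S_N\,x&:=(S_A\,(\fst x),\,\ap_{S_A}(\snd x)).
\end{align*}
\end{definition}
The terms $0_N$ and $S_N$ are well typed by (\ref{eq:rho}). The two iterator equations hold by unfolding, so this is an encoding.

\begin{theorem}[Induction]\label{thm:ind}
In $\Ptwo$ with $\Sigma$-types and identity types, the encoding of definition \ref{def:N} is inductive. Moreover, $N$ is a set.
\end{theorem}
\begin{proof}
By theorem \ref{thm:forget}, lemma \ref{lem:fix} applies to $N\equiv\Fix(\rho)$. In particular, $N$ is a set.

Let $P:N\to *$, $a:P\,0_N$ and $g:\Pi_{x:N}\,P\,x\to P\,(S_N\,x)$. Define a family on $A$ by
\[
B\,w:=\Sigma_{p:\rho\,w=w}\,P\,(w,p).
\]
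We have $(\refl,a):B\,0_A$. Given $t:B\,w$, we have $S_N\,(w,\fst t)\equiv(S_A\,w,\ap_{S_A}(\fst t))$, and therefore
\[
\big(\ap_{S_A}(\fst t),\ g\,(w,\fst t)\,(\snd t)\big):B\,(S_A\,w).
\]
Theorem \ref{thm:weak} now gives a term of $\Pi_{w:A}\,B\,(\rho\,w)$.

Let $x:N$, and let $t:B\,(\rho\,(\fst x))$ be the value of this term at $\fst x$. Put
\[
x':=(\rho\,(\fst x),\,\fst t):N,
\]
so that $\snd t:P\,x'$. The second component of $x$ has type $\rho\,(\fst x)=\fst x$, which is convertible with $\fst x'=\fst x$. Hence $\mathsf{glue}\,(\snd x):x'=x$, and
\[
\tr(\mathsf{glue}\,(\snd x),\,\snd t):P\,x .
\]
Abstracting over $P$, $a$, $g$ and $x$ gives the required closed term.
\end{proof}

No assumption was made on $P$. Its values need not be sets or propositions.

\subsection{Computation Rules}\label{sec:comp}
We obtain an eliminator with computation rules by the usual device of iterating into a $\Sigma$-type \cite{AGS}.

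\begin{theorem}[Computation]\label{thm:comp}
For $P$, $a$ and $g$ as above, there is a term $\elim:\Pi_{x:N}\,P\,x$ together with paths
\[
\elim\,0_N=a\qquad\text{and}\qquad \elim\,(S_N\,x)=g\,x\,(\elim\,x)\quad\text{for all }x:N.
\]
\end{theorem}
\begin{proof}
Put
\[
F:=\iter\ (\Sigma_{y:N}\,P\,y)\ (0_N,a)\ \big(\lambda t.\,(S_N\,(\fst t),\ g\,(\fst t)\,(\snd t))\big).
\]
Then $\fst(F\,0_N)\equiv 0_N$ and $\fst(F\,(S_N\,x))\equiv S_N\,(\fst(F\,x))$. So theorem \ref{thm:ind} gives $\theta:\Pi_{x:N}\,\fst(F\,x)=x$. Define
\[
\elim\,x:=\tr(\theta\,x,\,\snd(F\,x)).
\]
Since $N$ is a set, $\theta\,0_N=\refl$, which gives the first path.

For the second, we claim that for all $x',x:N$, $e:x'=x$, $v:P\,x'$ and $e':S_N\,x'=S_N\,x$,
\[
\tr(e',\,g\,x'\,v)=g\,x\,(\tr(e,v)).
\]
By path induction we may assume that $e\equiv\refl$. Then $e'$ is a loop in the set $N$, so $e'=\refl$ and the claim follows. Now instantiate the claim with $x':=\fst(F\,x)$, $e:=\theta\,x$, $v:=\snd(F\,x)$ and $e':=\theta\,(S_N\,x)$.
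\end{proof}

Taking $P$ constant gives primitive recursion, with its equations provable for a variable argument.

\section{More Data Types}\label{sec:data}
The same construction covers Booleans, lists, finitely branching trees and the like. In this section all types may depend on an ambient context.

\begin{definition}[Finitary Inductive Type]
A \emph{finitary signature} is a list $(B_1,n_1),\ldots,(B_m,n_m)$ of parameter types $B_k:*$ and arities $n_k\geq 0$. Any $B_k$ may be absent. An \emph{inductive type} for the signature is a type $D$ with:
\begin{itemize}
\item constructors $d_k:B_k\to D\to\cdots\to D\to D$, where $d_k$ takes $n_k$ arguments of type $D$;
\item an iterator satisfying $\iter\,X\,\vec h\,(d_k\,b\,\vec x)\equiv h_k\,b\,(\iter\,X\,\vec h\,x_1)\cdots(\iter\,X\,\vec h\,x_{n_k})$;
\item for all $P:D\to *$ and $g_k:\Pi_{b,\vec x}\,P\,x_1\to\cdots\to P\,x_{n_k}\to P\,(d_k\,b\,\vec x)$, a term $\elim:\Pi_{x:D}\,P\,x$ with paths
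\[
\elim\,(d_k\,b\,\vec x)=g_k\,b\,\vec x\,(\elim\,x_1)\cdots(\elim\,x_{n_k}).
\]
\end{itemize}
\end{definition}

\begin{theorem}[Finitary Inductive Types]\label{thm:data}
In $\Ptwo$ with $\Sigma$-types and identity types, every finitary signature whose parameter types are sets has an inductive type, and this type is again a set.
\end{theorem}
\begin{proof}
Operations applied to a vector act on each entry. We use the congruence in several arguments that comes from repeated path induction.

\emph{The encoding.} Let $C:=\Pi_{X:*}\,\Pi_{\vec h}\,X$, where $h_k:B_k\to X\to\cdots\to X\to X$. Its constructors are
\[
c_k\,b\,\vec y:=\lambda X\,\vec h.\,h_k\,b\,(y_1\,X\,\vec h)\cdots(y_{n_k}\,X\,\vec h).
\]
Let $\Ind\,c:=\Pi_{Q:C\to *}\,\Pi_{\vec g}\,Q\,c$, where $g_k:\Pi_{b,\vec y}\,Q\,y_1\to\cdots\to Q\,y_{n_k}\to Q\,(c_k\,b\,\vec y)$. Let $A:=\Sigma_{c:C}\,\Ind\,c$, with first projection $u$ and constructors
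\[
a_k\,b\,\vec w:=\big(c_k\,b\,(u\,\vec w),\ \lambda Q\,\vec g.\,g_k\,b\,(u\,\vec w)\,(\snd w_1\,Q\,\vec g)\cdots(\snd w_{n_k}\,Q\,\vec g)\big).
\]
Put $r\,c:=c\,A\,\vec a$ and $\rho:=r\circ u$. Then
\[
r\,(c_k\,b\,\vec y)\equiv a_k\,b\,(r\,\vec y)\qquad\text{and}\qquad\rho\,(a_k\,b\,\vec w)\equiv a_k\,b\,(\rho\,\vec w).
\]
Define $D:=\Fix(\rho)$. Let $d_k\,b\,\vec x$ be $a_k\,b\,(\fst\vec x)$ paired with the congruence of $a_k\,b$ applied to the paths $\snd\vec x$. Let $\iter\,X\,\vec h\,x:=u\,(\fst x)\,X\,\vec h$.

\emph{The map $\rho$ forgets paths.} We do the double induction of theorem \ref{thm:forget}. We must show that
\[
T:=(c_k\,b\,\vec y=c_l\,b'\,\vec y\,')
\]
is collapsible, given $\Ind\,y_j$ and $\Ind\,y'_j$ for all $j$, and given the outer induction hypothesis for each $y_j$.

Suppose that $k\neq l$. For $a,a':X$, apply $\lambda c.\,c\,X\,\vec h$ to a path in $T$, where $h_k$ is constantly $a$ and the other $h_i$ are constantly $a'$. This gives $a=a'$. So $T$ implies $\Irr$ and is collapsible.

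Suppose that $k=l$. Applying $\lambda c.\,c\,B_k\,\vec h$, where $h_k$ returns its first argument and the other $h_i$ are constantly $b$, gives a map $\mathsf{par}:T\to(b=b')$. It is weakly constant because $B_k$ is a set. Next fix $j\leq n_k$ and put $K\,c:=c\,(C\times C)\,\vec h$, where
\[
h_i\,b''\,\vec t:=\begin{cases}(c_i\,b''\,(\fst\vec t),\ \fst t_j)&\text{if }i=k,\\ (c_i\,b''\,(\fst\vec t),\ c_i\,b''\,(\fst\vec t))&\text{otherwise.}\end{cases}
\]
The map $\delta\,c:=\fst(K\,c)$ commutes with all constructors up to conversion, so $\Ind\,y$ implies $\delta\,y=y$. Also $\snd(K\,(c_k\,b\,\vec y))\equiv\delta\,y_j$. As in lemma \ref{lem:peano}, we get $\mathsf{inj}_j:T\to(y_j=y_j')$. The induction hypothesis supplies a weakly constant endomap $\kappa_j$ of $y_j=y_j'$. Send $e:T$ to the congruence of $c_k$ applied to $\mathsf{par}\,e$ and the paths $\kappa_j(\mathsf{inj}_j\,e)$. Each of these arguments is weakly constant in $e$, so we have collapsed $T$. By lemma \ref{lem:hedberg}, $u$ and $\rho$ forget paths, and by lemma \ref{lem:fix}, $D$ is a set.

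\emph{Induction.} Given $P$ and $\vec g$, put $B\,w:=\Sigma_{p:\rho\,w=w}\,P\,(w,p)$. Given $t_j:B\,w_j$, put $x_j:=(w_j,\fst t_j)$. Then
\[
\big(\snd(d_k\,b\,\vec x),\ g_k\,b\,\vec x\,(\snd\vec t)\big):B\,(a_k\,b\,\vec w).
\]
Instantiating $\snd w$ at $\lambda y.\,B\,(r\,y)$ therefore gives $B\,(\rho\,w)$ for every $w:A$. Transport along $\mathsf{glue}\,(\snd x)$ then gives $P\,x$ for every $x:D$, exactly as in theorem \ref{thm:ind}.

\emph{Computation.} Let $F:D\to\Sigma_{y:D}\,P\,y$ be the iterator for the operations
\[
\lambda b\,\vec t.\,\big(d_k\,b\,(\fst\vec t),\ g_k\,b\,(\fst\vec t)\,(\snd\vec t)\big).
\]
Induction gives $\theta:\Pi_{x:D}\,\fst(F\,x)=x$, and we put $\elim\,x:=\tr(\theta\,x,\snd(F\,x))$. For all $e_j:x_j'=x_j$, $v_j:P\,x_j'$ and $e':d_k\,b\,\vec x\,'=d_k\,b\,\vec x$, we have
\[
\tr(e',\,g_k\,b\,\vec x\,'\,\vec v)=g_k\,b\,\vec x\ (\tr(e_1,v_1))\cdots(\tr(e_{n_k},v_{n_k})),
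\]
by path induction on each $e_j$ and because $D$ is a set. Taking $e_j:=\theta\,x_j$, $v_j:=\snd(F\,x_j)$ and $e':=\theta\,(d_k\,b\,\vec x)$ gives the computation rule.
\end{proof}

Since the result is a set, it can serve as a parameter of a further signature. If UIP is assumed, the theorem applies to every finitary signature.

\section{Some Basic Countermodels}
We now show that neither type former can be dropped. We set up a realizability semantics in section \ref{sec:sem} and then choose its types in three ways. We treat $\CC$, which includes $\Ptwo$.

\subsection{Realizability Semantics}\label{sec:sem}
We use Scott's graph model $\Pw$, the lattice of subsets of $\mathbb N$ \cite{Scott}. Fix an enumeration $(e_n)$ of the finite subsets of $\mathbb N$ and an injection $\langle-,-\rangle$ of $\mathbb N\times\mathbb N$ into the \emph{even} numbers. For $d,a\in\Pw$ and continuous $\varphi:\Pw\to\Pw$, put
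\[
d\cdot a:=\{m\mid \langle n,m\rangle\in d\text{ and }e_n\subseteq a\text{ for some }n\},\qquad
\lam(\varphi):=\{\langle n,m\rangle\mid m\in\varphi(e_n)\}.
\]
Application is continuous, and $\lam(\varphi)\cdot a=\varphi(a)$. Moreover, $(d\cup d')\cdot a=d\cdot a\cup d'\cdot a$, and $d\cdot a$ does not depend on the odd elements of $d$.

Objects denote elements of $\Pw$, in a way that ignores their types. Abstraction and application are interpreted by $\lam$ and $\cdot$, with every constructor argument replaced by $\emptyset$. We put $\sem{\refl}:=\emptyset$ and $\sem{\mathsf J(P,d,p)}:=\sem d$. Pairs use a continuous pairing with continuous projections $\pi_1,\pi_2$, and $\sem{\mathsf{split}(P,d,t)}:=\sem d\cdot\pi_1\sem t\cdot\pi_2\sem t$. Convertible objects have equal denotations.

Types denote partial equivalence relations (PERs) on $\Pw$, taken from a chosen set $\Ty$. We regard a subset of $\Pw$ as the PER of equality on that subset. The kind $*$ denotes $\Ty$. A kind $\Pi_{X:K}K'$ denotes the set of all dependent functions. A kind $\Pi_{x:A}K$ denotes the set of dependent functions on the domain of $\sem A$ that are constant on equivalence classes. Abstraction and application of constructors are set-theoretic. The type formers are interpreted in figure \ref{fig:sem}.

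\begin{figure}[!ht]
\fbox{\parbox{0.97\linewidth}{
\begin{tabular}{lll}
$d\sim d'$ in $\Pi_{x:A}B$ & iff & $d\cdot a\sim d'\cdot a'$ in $B(a)$ whenever $a\sim a'$ in $A$\\[2pt]
$d\sim d'$ in $\Pi_{X:K}B$ & iff & $d\cdot\emptyset\sim d'\cdot\emptyset$ in $B(X)$ for all $X\in\sem K$\\[2pt]
$d\sim d'$ in $a=_Ab$ & iff & $d=d'=\emptyset$, and $a\sim b$ in $A$\\[2pt]
$d\in\Sigma_{x:A}B$ & iff & $\pi_1d\in A$ and $\pi_2d\in B(\pi_1d)$ \quad (intensional variant only)
\end{tabular}
}}
\caption{\label{fig:sem} The interpretation of types. As written, the first two clauses give the \emph{extensional} variant. In the \emph{intensional} variant they also require $d=d'$, and all members of $\Ty$ are subsets.}
\end{figure}

Call two environments \emph{related} if they agree on constructor variables and give related values to object variables, always within the denotations of the declared kinds and types. The next lemma is the usual soundness theorem for PER models \cite{Streicher91} and for their intensional relatives \cite{SG,Geuvers01}, with $*$ restricted to $\Ty$.

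\begin{lemma}[Soundness]\label{lem:sound}
Consider $\CC$ with any of the type formers above. Suppose that $\Ty$ is closed under the corresponding clauses of figure \ref{fig:sem}, and that the pairing is bijective if $\mathsf{split}$ is present. Then, in related environments, a well-formed kind has equal denotations, a constructor has equal denotations lying in that of its kind, and an object has denotations related by that of its type.
\end{lemma}
\begin{proof}
We use induction on derivations. The interpretation commutes with substitution, so a denotation, where defined, is preserved by reduction. Together with confluence, this handles the conversion rule. The formation rules hold by the closure of $\Ty$. The rules for abstraction and application follow from $\lam(\varphi)\cdot a=\varphi(a)$. In the intensional variant related environments are identical, so the extra requirement $d=d'$ is met.

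If $p$ realizes $a=b$, then $p=\emptyset$ and $a\sim b$. Hence $P(b,p)=P(a,\emptyset)$, which validates $\mathsf J$. Pairs and projections are sound by the last clause of the figure. If the pairing is bijective, every $t$ is the pair of $\pi_1t$ and $\pi_2t$, which validates $\mathsf{split}$.
\end{proof}

Both variants validate UIP, because an identity type has at most one realizer. The extensional variant also validates function extensionality, because two realizers of a product are related as soon as they are pointwise related. In each case the axiom is realized by a function that returns $\emptyset$.

\subsection{A Countermodel: Erratic Choice}
Read $a\cup b$ as a choice between $a$ and $b$. Choice commutes with application, as an effect does in call-by-name. Following the pattern in \cite{Vakar}, we should expect types that are closed under choice to support $\Pi$-types but not dependent elimination.

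\begin{theorem}[$\Sigma$-Types Are Needed]\label{thm:nosigma}
There is no inductive encoding in $\CC$ with identity types, UIP and function extensionality.
\end{theorem}
\begin{proof}
Use the extensional variant. Let $\Ty$ consist of the PERs in which $a\sim a'$ and $b\sim b'$ imply $a\cup b\sim a'\cup b'$. This set is closed under both kinds of product, because application preserves unions in its first argument. It contains the empty PER, every singleton, and equality on all of $\Pw$. In particular it is closed under identity types, so lemma \ref{lem:sound} applies.

Suppose that $(N,z,s,\iter)$ is inductive, and write the same letters for the denotations. Put $U:=\{0\}$ and $V:=\{1\}$. Instantiate the iterator at equality on $\Pw$, with base $U$ and with the step function that is constantly $V$. The resulting map takes equal values on related elements of $N$. It sends $z$ to $U$, and it sends $s\cdot x$ to $V$ for every $x$ in the domain of $N$. Hence $s\cdot x\not\sim z$.

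Define a family $P$ on $N$ by letting $P(x)$ be the singleton $\{U\}$ if $x\sim z$, and $\{V\}$ otherwise. Its base case is realized by $U$ and its induction step by the function that returns $V$. Induction therefore gives $e\in\Pw$ with $e\cdot x\in P(x)$ for all $x$ in the domain of $N$.

This domain contains $z$ and $s\cdot z$, so it contains $x:=z\cup s\cdot z$. By monotonicity,
\[
e\cdot x\ \supseteq\ e\cdot z\,\cup\, e\cdot(s\cdot z)\ =\ \{0,1\}.
\]
But $e\cdot x$ is $U$ or $V$, a contradiction.
\end{proof}

\subsection{Two Countermodels: Hidden Tags}
The remaining models are variations on those of Geuvers \cite{Geuvers01,Geuvers26}. We include them to complete the picture.

\begin{theorem}[Identity Types and $\mathsf{split}$ Are Needed]\label{thm:noid}
There is no inductive encoding in either of the following systems:
\begin{enumerate}
\item $\CC$ with $\Sigma$-types;
\item $\CC$ with projective $\Sigma$-types, identity types and UIP.
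\end{enumerate}
\end{theorem}
\begin{proof}
Use the intensional variant. Membership of $d$ in a product does not depend on the odd elements of $d$, so every product is empty or uncountable.

For the first system, let $\Ty$ consist of the subsets that are empty or uncountable. Code $(a,b)$ as $\{2n\mid n\in a\}\cup\{2n+1\mid n\in b\}$, which is bijective. A non-empty $\Sigma$-type has a non-empty fibre and is therefore uncountable. So $\Ty$ has the required closure properties.

For the second system, let $\Ty$ also contain the singletons, so that it is closed under identity types. Code $(a,b)$ as $\{3n\mid n\in a\}\cup\{3n+1\mid n\in b\}$. The projections ignore numbers of the form $3n+2$, so again every $\Sigma$-type is empty or uncountable.

In either model, suppose that $(N,z,s,\iter)$ is inductive. The iterator at the type $\Pw$ separates $z$ from $s\cdot z$, so $N$ has two elements and is thus uncountable. Let $Z$ be the countable set $\{z,\ s\cdot z,\ s\cdot(s\cdot z),\ldots\}$. Put $P(x):=\Pw$ for $x\in Z$ and $P(x):=\emptyset$ otherwise. Any element of $\Pw$ realizes the base case and the induction step. Induction then shows that $P(x)$ is non-empty for every $x\in N$. So $N\subseteq Z$, a contradiction.
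\end{proof}

\begin{theorem}[The Exact Boundary]\label{thm:boundary}
Extend $\Ptwo$ or $\CC$ by any selection from $\Sigma$-types, identity types, UIP and function extensionality, where the last two presuppose identity types. The resulting system has an inductive encoding of the natural numbers if and only if the selection contains both $\Sigma$-types and identity types.
\end{theorem}
\begin{proof}
Sufficiency is theorem \ref{thm:ind}. A selection without $\Sigma$-types is covered by theorem \ref{thm:nosigma}. A selection without identity types is covered by the first part of theorem \ref{thm:noid}.
\end{proof}

\section{Function Extensionality: Essential or Convenient?}
It may be surprising that function extensionality plays no part in theorem \ref{thm:boundary}. We briefly compare our construction with its closest predecessors.

\subsection{Comparison with Naturality Conditions}
In \cite{AFS,BGW} a numeral is paired with a proof that it is natural with respect to all morphisms of algebras. Function extensionality then does two jobs. It turns pointwise equalities of numerals into equalities, and it shows that naturality proofs, which are functions, are unique.

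Our numerals also carry a function, namely the proof of $\Ind\,c$, but we never show that such proofs are unique. The single equation $\rho\,w=w$ selects one of them. The constructors preserve this equation by congruence, so we never have to prove two functions equal pointwise.

If UIP is available, section \ref{sec:collapse} can be skipped, as every map then forgets paths. The remaining argument is short enough that it may have been noticed before, although we know of no reference. Theorem \ref{thm:forget} is what removes the last axiom. Sattler and W\"arn also obtain natural numbers as the fixed points of an endomap, in a different setting: they start from a type of integers and assume function extensionality and large elimination \cite{SW}.

\subsection{Comparison with Non-Derivability Results}
Theorem \ref{thm:ind} is a derivation, so our encoding is inductive in every model of the rules of figure \ref{fig:rules}. A countermodel for $\Sigma$-types, identity types and UIP, such as that of \cite{Geuvers26}, must therefore either concern particular encodings or interpret $\Sigma$-types without their dependent eliminator. The second part of theorem \ref{thm:noid} shows that this eliminator does make a difference. For Martin-L\"of's $\Sigma$-types, function extensionality is neither necessary (theorem \ref{thm:ind}) nor able to replace them (theorem \ref{thm:nosigma}).

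\section{Future Work}
We have shown that impredicativity, $\Sigma$-types and identity types suffice to define the natural numbers and the finitary inductive types over sets. Several questions remain.

Firstly, we do not know whether the hypothesis on parameters in theorem \ref{thm:data} can be removed. Already for a sum $B_1+B_2$, rebuilding preserves the paths of the summands, so lemma \ref{lem:fix} does not apply.

Secondly, our iterators compute by conversion, but the computation rules of our dependent eliminators hold only up to identity. It is open to us whether some encoding in the same calculus satisfies them by conversion on open terms.

Finally, our method does not reach infinitely branching types. A constructor with a function argument would have to preserve the equation $\rho\,w=w$ under a binder, and there function extensionality seems to be needed.

\end{document}
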